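# Time evolution of near membrane layers for an arbitrary layered membrane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thickness $l$ of a near membrane layer is the distance over which the concentration falls $k$ times. The law $l=a\sqrt t$, or $l=at^{\alpha/2}$ for subdiffusion, has been derived for thin membranes, exactly for one boundary condition and at long times for others. It was conjectured to hold regardless of the membrane. We treat, at all times, a membrane of any thickness and any layered structure. Unless it has neither resistance nor capacity, $l/t^{\alpha/2}$ increases strictly towards $a$. Thus the exact conjecture is false, but no such membrane can imitate subdiffusion. For the same solvent on both sides and $k$ above a threshold ($k\ge8$ for normal diffusion), we prove that $at^{\alpha/2}-cb<l<at^{\alpha/2}$. The membrane enters only through one explicit length $b$, and the constant $c$ cannot be improved.

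PACS number(s): 66.10.Cb, 82.65.Fr

## I. Introduction

Transport coefficients are often measured by letting a substance pass through a membrane into a pure solvent. A convenient observable is the thickness $l$ of the near membrane layer (NML), since it does not depend on the normalization of the measured profile. It is useful only to the extent that it is also insensitive to the membrane, whose structure is usually unknown.

Dworecki, Kosztołowicz, Wąsik and Mrówczyński [1] found that $l=a\sqrt t$, with $a$ independent of the permeability. They derived this law for an infinitely thin membrane which fixes the ratio of the concentrations at its faces. Kosztołowicz, Dworecki and Mrówczyński [2] extended it to subdiffusion, where $l=at^{\alpha/2}$. In the long time approximation they also covered any linear relation between the two surface concentrations and the flux. On numerical evidence they conjectured that $l(t)$ is independent of the boundary condition beyond that approximation. They expected their method to work for thick membranes as well.

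Long time profiles behind a homogeneous thick membrane were obtained in [3]. Laplace transform methods for multilayer media are also available [4]. We know of no result which controls $l(t)$ at finite times for a general membrane. The question has practical weight, because the boundary condition extracted from data in [5] differs appreciably from that of [1] throughout the measurement.

Here we determine the sign and the greatest possible size of the deviation from the law of [1,2]. Several tools are borrowed. Lemma 1 is the monotonicity of the phase known for canonical systems [6]. Equation (17) is a sum rule of the kind used for wave transmission through slabs [7]. Lemma 2 is a close relative of the unimodality theorems for self-decomposable laws [8], from which we take the approximation by step functions and the continuation argument.

Sec. II defines the system and states the results. They are proved in Sec. III, and their use and limitations are discussed in Sec. IV.

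## II. Membrane system

Two semi-infinite chambers are separated by a membrane which occupies $-d\le x\le0$. The system is uniform in the planes parallel to the membrane. Initially the concentration is $C_0$ in the left chamber and zero elsewhere. The transport obeys

$$
K\,\partial_t\varphi=-\partial_xJ,\qquad J=-K\mathcal D\,\partial_t^{1-\alpha}\partial_x\varphi,\qquad \varphi=C/K. \tag{1}
$$

Here $K(x)$ is the partition coefficient, $\mathcal D(x)$ is the diffusion coefficient, and $\partial_t^{1-\alpha}$ is the Riemann–Liouville derivative. The exponent $0<\alpha\le1$ is the same everywhere, and $\alpha=1$ is normal diffusion. We take the solution whose Laplace transform is bounded in $x$.

In the right chamber $K=1$ and $\mathcal D=D$. In the left one the coefficients are constants $K_-$ and $D_-$, and we put $\epsilon=K_-\sqrt{D_-/D}$. The same solvent on both sides gives $\epsilon=1$.

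Inside the membrane $K$ and $\mathcal D$ are arbitrary positive functions with $K$ and $1/(K\mathcal D)$ integrable. Both $\varphi$ and $J$ are continuous, except at finitely many planes of two kinds:

- At a *barrier*, $J$ is continuous and equals $\lambda_i\,\partial_t^{1-\alpha}(\varphi_{\rm left}-\varphi_{\rm right})$, with $\lambda_i>0$.
- At an *adsorbing plane*, $\varphi$ is continuous and an amount $Q_i\varphi$ is stored per unit area, with $Q_i>0$.

The resistance $R$, the capacity $Q$ and their weighted mean $b$ are the lengths

$$
R=\int_{-d}^0\frac{D\,dx}{K\mathcal D}+\sum_i\frac D{\lambda_i},\qquad
Q=\int_{-d}^0K\,dx+\sum_iQ_i,\qquad
b=\frac{\epsilon R+Q}{1+\epsilon}. \tag{2}
$$

The model of [1], with permeability coefficient $\delta$, is the case $b=0$, $D_-=D$, $K_-=(1+\delta)/(1-\delta)$. The boundary condition of [5] is a single barrier, so it has $Q=0$.

For $k>1$ the NML thickness is defined by

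$$
C(l,t)=C(0^+,t)/k. \tag{3}
$$

Put $\nu=\alpha/2$ and

$$
M(y)=\sum_{n\ge0}\frac{(-y)^n}{n!\,\Gamma(1-\nu-n\nu)},\qquad \Phi(y)=\int_y^\infty M(w)\,dw .
$$

The Wright function $M$ is a positive probability density on $[0,\infty)$. The Laplace transform of $\Phi(x/t^\nu)$ is $s^{-1}e^{-xs^\nu}$. We define

$$
y_k=\Phi^{-1}(1/k),\qquad a=y_k\sqrt D,\qquad c=1-\frac{M(0)}{kM(y_k)}. \tag{4}
$$

We will see that $0<c<1$. For normal diffusion $\Phi(y)={\rm erfc}(y/2)$, and therefore

$$
a=2\eta\sqrt D,\qquad c=1-e^{\eta^2}/k,\qquad \eta={\rm erfc}^{-1}(1/k).
$$

The value $k=12.5$ used in [1] gives $\eta\cong1.238$ and $c\cong0.63$.

If $b=0$, then $l=at^\nu$ as in [1,2]. All other membranes obey the following laws.

**Theorem 1.** *If $b>0$ and $k>1$, then $l(t)/t^\nu$ is strictly increasing for all $t>0$, and*

$$
l(t)=at^\nu-cb+O(t^{-\nu})\qquad(t\to\infty). \tag{5}
$$

**Theorem 2.** *Let $b>0$, and let either $\epsilon=1$ or $Q=0$. There is a finite $k_0$, depending only on $\alpha$, such that for all $k\ge k_0$ and all $t>0$*

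$$
at^\nu-cb<l(t)<at^\nu. \tag{6}
$$

*For normal diffusion one can take $k_0=8$.*

The difference $at^\nu-l$ tends to $0$ as $t\to0$ and, by (5), to $cb$ as $t\to\infty$. Hence neither bound in (6) can be moved by a constant, for any of these membranes.

## III. Theory

We choose the unit of time so that $D=1$, and we assume $b>0$. A hat denotes the Laplace transform. Three known facts are used.

**(a)** Let $f$ be analytic on the closed right half-plane, real on the real axis, and such that ${\rm Re}\,f\ge0$. The Herglotz representation then reads

$$
f(z)=Az+\frac{2z}\pi\int_0^\infty\frac{{\rm Re}\,f(iy)}{z^2+y^2}\,dy,\qquad A\ge0,\quad {\rm Re}\,z>0 .
$$

**(b)** For $0<\alpha\le1$ and $y>0$, the Mittag-Leffler function $E_\alpha(-y^2t^\alpha)$ is completely monotone in $t$ and decreases strictly from 1 to 0 [9]. Its Laplace transform is $s^{\alpha-1}/(s^\alpha+y^2)$.

**(c)** For $\nu\le1/2$ the function $\ln M$ is concave on $[0,\infty)$ ([10], Theorem B). Since $M$ is analytic and $M'(0)=-1/\Gamma(1-\alpha)\le0$, it is also strictly decreasing.

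### A. Transfer function

Put $z=s^\nu$ and $\chi=s^{\nu-1}\hat J$. Inside the membrane, Eq. (1) becomes

$$
\partial_x\hat\varphi=-z\chi/(K\mathcal D),\qquad \partial_x\chi=-zK\hat\varphi .
$$

In the right chamber $\hat\varphi=\chi=\hat C(0^+,s)e^{-zx}$. Solving the equation in the left chamber gives the condition $\hat\varphi+\chi/\epsilon=C_0/(K_-s)$ at the left face.

We label the depth by $\xi\in[0,1]$, running from the right face to the left one. Each barrier and each adsorbing plane is assigned an interval of its own. Then $(\hat\varphi,\chi)=\hat C(0^+,s)\,(P,V)$, where

$$
\partial_\xi P=zrV,\qquad \partial_\xi V=zqP,\qquad P(0)=V(0)=1. \tag{7}
$$

The functions $r,q\ge0$ have integrals $R$ and $Q$. On a barrier $q=0$, and on an adsorbing plane $r=0$.

The condition at the left face gives $C=C_\infty u$ for $x>0$, with $C_\infty=\epsilon C_0/[K_-(1+\epsilon)]$ and

$$
\hat u(x,s)=\frac{e^{-xs^\nu}}{s\,W(s^\nu)},\qquad W(z)=\frac{\epsilon P(1)+V(1)}{1+\epsilon}. \tag{8}
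$$

Iteration of (7) shows that $W$ is entire with real coefficients and that $W=1+bz+O(z^2)$. It also gives $1\le W\le e^{(R+Q)z}$ for $z>0$.

**Lemma 1.** *For ${\rm Re}\,z\ge0$ we have $|W|\ge2\sqrt\epsilon/(1+\epsilon)$ and ${\rm Re}\,(W'/W)>0$.*

*Proof.* Every solution of the differential equations in (7) satisfies

$$
\partial_\xi\,{\rm Re}(P\bar V)=(r|V|^2+q|P|^2)\,{\rm Re}\,z\ge0 .
$$

Hence ${\rm Re}(P\bar V)\ge1$. The first claim follows from $|\epsilon P+V|^2\ge4\epsilon\,{\rm Re}(P\bar V)$.

Let $(P_1,V_1)$ be the solution which equals $(1,-\epsilon)$ at $\xi=1$. The same inequality gives ${\rm Re}(P_1\bar V_1)\le-\epsilon$. Thus both $Z=V/P$ and $Z_1=-V_1/P_1$ have positive real parts.

The Wronskian $P_1V-V_1P$ does not depend on $\xi$ and equals $(1+\epsilon)W$. Moreover,

$$
\partial_\xi\,(P_1\partial_zV-V_1\partial_zP)=qPP_1-rVV_1 .
$$

Integrating over $\xi$ and dividing by the Wronskian, we get

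$$
\frac{W'}W=\int_0^1\left[\frac q{Z+Z_1}+\frac r{Z^{-1}+Z_1^{-1}}\right]d\xi .
$$

Both denominators have positive real parts, and $R+Q>0$. ∎

Lemma 1 allows us to invert (8) as

$$
u(x,t)=\frac1{2\pi i}\int_{\mathcal C}\frac{e^{st-xs^\nu}}{s\,W(s^\nu)}\,ds. \tag{9}
$$

The contour $\mathcal C$ consists of the rays $\arg s=\pm3\pi/4$, $|s|\ge1/t$, joined on the right by an arc of radius $1/t$. In particular, $u$ is smooth for $x\ge0$, $t>0$.

We now apply (a) to $H=W'/W$. The constant $A$ vanishes, since otherwise $\ln W(z)\ge Az^2/2$ on the positive axis. For $\psi(s)=\ln W(s^\nu)$ we obtain

$$
\psi'(s)=\frac\alpha\pi\int_0^\infty{\rm Re}\,H(iy)\,\frac{s^{\alpha-1}}{s^\alpha+y^2}\,dy .
$$

By (b) and $\psi(0)=0$,

$$
\psi(s)=\int_0^\infty(1-e^{-st})\,\kappa(t)\,\frac{dt}t,\qquad
\kappa(t)=\frac\alpha\pi\int_0^\infty{\rm Re}\,H(iy)\,E_\alpha(-y^2t^\alpha)\,dy. \tag{10}
$$

The function $\kappa$ is positive and strictly decreasing. This is the only property of the membrane needed for the monotonicity in Theorem 1.

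### B. Concentration at the membrane surface

Let $F(t)=u(0,t)$, with $F=0$ for $t<0$. By (8), the measure $dF$ has the Laplace transform $e^{-\psi}$. By (10) and the Lévy–Khintchine formula, $F$ is a probability distribution function.

**Lemma 2.** *Let $\psi$ be finite and given by the first formula in (10), with any positive, strictly decreasing $\kappa$. Then $F$ is continuous, and positive for $t>0$. The functions $\ln F(e^\tau)$ and $\ln F(t)$ are concave. For $t_1<t_2$ and $0<w<1$,*

$$
\frac{F(wt_1)}{F(t_1)}\le\frac{F(wt_2)}{F(t_2)}, \tag{11}
$$

*and equality cannot hold for all $w$.*

*Proof.* Since $\psi(\infty)=\infty$, we have $F(0)=0$. If $F(t_0)=0$ for some $t_0>0$, then $\psi(s)\ge st_0$, whereas (10) gives $\psi(s)/s\to0$ as $s\to\infty$. Thus $F>0$ for $t>0$.

Differentiating $e^{-\psi}$ and using $\psi'=\hat\kappa$, we find that $F$ has a density satisfying

$$
tF'(t)=\int_0^t\kappa(t-v)\,dF(v). \tag{12}
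$$

These statements also hold for a finite sum $\kappa(t)=\sum_in_i\mathbf 1_{t<v_i}$ with $n_i>0$ and $0<v_1<v_2<\dots$. We treat this case first. Equation (12) then reads

$$
h(t)\equiv\frac{tF'(t)}{F(t)}=\sum_in_i\left[1-\frac{F(t-v_i)}{F(t)}\right]. \tag{13}
$$

The function $h$ is continuous, and it is a positive constant on $(0,v_1]$. It never vanishes. Indeed, $h(t)=0$ would make $F$ constant on $[t-v_1,t]$, so that $h(t-v_1)=0$. Repeating this step would produce a zero in $(0,v_1]$.

Let $(0,T]$ be the largest interval on which $h$ is nonincreasing, and suppose that $T<\infty$. Then $T\ge v_1$, and $\rho=F'/F=h/t$ is strictly decreasing on $(0,T]$. For $t$ slightly larger than $T$ and every $v_i<t$, continuity gives

$$
\rho(t-v_i)\ge\rho(T-v_1/2)>\rho(t).
$$

Hence every ratio $F(t-v_i)/F(t)$ is nondecreasing there. By (13), $h$ is nonincreasing beyond $T$, which is a contradiction. Thus $\ln F(e^\tau)$ is concave.

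A general $\kappa$ is, almost everywhere, an increasing limit of such step functions. The corresponding $\psi$ converge, so the distribution functions converge pointwise and the concavity survives. It implies (11). It also implies that $F'/F=h/t$ is nonincreasing, so $\ln F(t)$ is concave.

If equality held in (11) for all $w$, then $\ln F(e^\tau)$ would be linear for $\tau\le\ln t_2$. So $F$ would be proportional to $t^\beta$ on $(0,t_2]$, with $\beta>0$. Equation (12) would then give

$$
\beta=\int_0^1\kappa\big(t(1-w)\big)\,d(w^\beta)
$$

for almost all $t<t_2$. This is impossible, because the right side is strictly decreasing in $t$. ∎

### C. Growth of the layer

Equation (8) is the transform of the convolution

$$
u(x,t)=\int_0^t\Phi\!\left(\frac x{(t-v)^\nu}\right)dF(v). \tag{14}
$$

Thus $u$ decreases strictly in $x$ from $F(t)$ to 0, and (3) has exactly one solution. Integrating by parts, we get for $y>0$

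$$
\frac{u(yt^\nu,t)}{u(0,t)}=\int_0^1\frac{F((1-w)t)}{F(t)}\;d_w\Phi(yw^{-\nu}). \tag{15}
$$

The measure $d_w\Phi(yw^{-\nu})$ has a positive density. By Lemma 2, the ratio (15) increases strictly with $t$. It tends to $\Phi(y)$ because $F(\infty)=1$. Since it decreases strictly with $y$, the value $y=l/t^\nu$ at which it equals $1/k$ increases strictly to $y_k$.

It remains to prove (5). The function $1/W$ is analytic and bounded for ${\rm Re}\,z\ge0$. Hence $|1/W-1+bz|\le{\rm const}\,|z|^2$ in that half-plane. Inserting this into (9), we obtain, uniformly in $y\ge0$,

$$
u(yt^\nu,t)=\Phi(y)-bt^{-\nu}M(y)+O(t^{-2\nu}). \tag{16}
$$

Definition (3) now reads

$$
\Phi(y)-\Phi(y_k)=bt^{-\nu}\big[M(y)-M(0)/k\big]+O(t^{-2\nu}).
$$

As $\Phi'(y_k)=-M(y_k)\ne0$, it follows that $y=y_k-cb\,t^{-\nu}+O(t^{-2\nu})$. This proves Theorem 1 and the upper bound in (6).

### D. Lower bound

We first need two properties of the gradient $j=-\partial_xu$ outside the layer.

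**Lemma 3.** *Let $u$ be given by (14), where $F$ is a continuous distribution function with $F(0)=0$ which is positive, smooth and log-concave for $t>0$. Suppose that $u(x,t)\le u(0,t)/k$. Then:*

1. *$j(x,t)-j(0,t)/k<c\,j(x,t)$.*
2. *$\partial_tj(x,t)\ge0$ if $k\ge k_0$. Here $k_0$ depends only on $\alpha$, and $k_0=8$ suffices for $\alpha=1$.*

*Proof of part 1.* Put $w=x/(t-v)^\nu$, and let $\langle\cdot\rangle$ be the average over $dF(v)/F(t)$ on $(0,t)$. By (14),

$$
\frac{u(x,t)}{u(0,t)}=\langle\Phi(w)\rangle,\qquad
\frac{j(x,t)}{j(0,t)}=\frac{\langle wM(w)\rangle}{M(0)\langle w\rangle}<\frac{\langle M(w)\rangle}{M(0)} .
$$

The inequality holds because $w$ and the strictly decreasing function $M(w)$ are negatively correlated.

Define $I$ by $I(\Phi(w))=M(w)$. Its derivative is $-M'(w)/M(w)$, so by (c) it is increasing and concave. Jensen's inequality gives

$$
\langle M(w)\rangle\le I(\langle\Phi(w)\rangle)\le I(1/k)=M(y_k).
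$$

Hence $j(0,t)/k>(1-c)\,j(x,t)$, as claimed.

We also note that $I(0)=0$ and $I(1)=M(0)$, and that $I$ is not linear because $M$ is not an exponential. Thus $M(y_k)>M(0)/k$, which means $0<c<1$.

*Proof of part 2.* We rescale time so that $x=1$, and put

$$
G(v)=v^{-\nu}M(v^{-\nu}),\qquad S(v)=F(t-v)/F(t).
$$

Extended by zero to $v\le0$, the function $G$ is smooth, since its transform $s^{\nu-1}e^{-s^\nu}$ decays faster than any power along vertical lines. Also $G'(v)\to0$ as $v\to\infty$. Equation (14) gives

$$
\partial_tj(1,t)=F(t)\int_0^tG'(v)\,[-S'(v)]\,dv,\qquad
\frac{u(1,t)}{u(0,t)}=\int_0^tS(v)\,d\Phi(v^{-\nu}).
$$

The function $wM(w)$ is strictly log-concave and vanishes at $0$ and $\infty$. Hence $G$ increases strictly up to a point $v_*$ and decreases afterwards. Let $m=-\min G'$. The log-concavity of $F$ says that $\gamma=-S'/S$ is nondecreasing.

Suppose that $\partial_tj(1,t)<0$. Then $t>v_*$. For any $v_0<v_*$ we have $-S'\ge\gamma(v_0)S(v_*)$ on $[v_0,v_*]$. The range $v<v_0$ contributes a nonnegative amount to the first integral, and the range $v>v_*$ contributes at least $-mS(v_*)$. Therefore

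$$
\gamma(v_0)<\Gamma_0(v_0)\equiv\frac m{G(v_*)-G(v_0)} .
$$

Take $v_0=v_*/2$. Then $S>e^{-v_0\Gamma_0(v_0)}$ on $[0,v_0]$, and so

$$
\frac{u(1,t)}{u(0,t)}>e^{-v_0\Gamma_0(v_0)}\,\Phi(v_0^{-\nu})\equiv\frac1{k_0}.
$$

This contradicts the hypothesis when $k\ge k_0$.

For $\alpha=1$ we use two values of $v_0$. Here $G=(\pi v)^{-1/2}e^{-1/(4v)}$ and $v_*=1/2$. The minimum of $G'$ is attained at $v=(3+\sqrt6)/6$, which gives $m<0.112$. Further,

$$
G(\tfrac12)-G(\tfrac14)>0.0688,\qquad G(\tfrac12)-G(\tfrac13)>0.0223 .
$$

Thus $\gamma(1/4)<1.64$ and $\gamma(1/3)<5.04$. It follows that $S(1/4)>e^{-0.41}>0.66$ and $S(1/3)>e^{-0.83}>0.43$. Since ${\rm erfc}(1)>0.157$ and ${\rm erfc}(\sqrt3/2)-{\rm erfc}(1)>0.063$,

$$
\frac{u(1,t)}{u(0,t)}>0.66\cdot0.157+0.43\cdot0.063>0.13>\frac18 .
$$

So $k_0=8$ suffices. ∎

We now prove Theorem 2 by switching the membrane on gradually.

Its assumptions imply $|W|\ge1$ for ${\rm Re}\,z\ge0$. This follows from Lemma 1 if $\epsilon=1$, and from $W=1+bz$ if $Q=0$. We may therefore apply (a) to $\ln W$, which gives

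$$
\psi(s)=s^\nu\hat\mu(s),\qquad
\hat\mu(s)=A+\frac2\pi\int_0^\infty\frac{\ln|W(iy)|}{s^\alpha+y^2}\,dy,\qquad
\hat\mu(0^+)=W'(0)=b. \tag{17}
$$

By (b), $1/(s^\alpha+y^2)$ is the transform of the completely monotone function $-y^{-2}\partial_tE_\alpha(-y^2t^\alpha)$. Hence $\hat\mu$ is the transform of a *positive* measure $\mu$ of total mass $b$. It consists of an atom $A$ at zero and a continuous density on $(0,\infty)$.

For $0\le\theta\le1$ define $u_\theta$ by

$$
\hat u_\theta(x,s)=s^{-1}e^{-xs^\nu-\theta\psi(s)} .
$$

Let $j_\theta$ and $l_\theta$ be its gradient and its layer thickness. Then $l_0=at^\nu$ and $l_1=l$.

On the contour $\mathcal C$ we have $|e^{-\theta\psi}|\le1$ and, by (17), $|\psi|\le\sqrt2\,b|s|^\nu$. Formula (9) with $W^\theta$ in place of $W$ thus shows that $u_\theta$ is smooth in $(\theta,x,t)$ for $t>0$. By the implicit function theorem, $l_\theta$ is continuously differentiable in $\theta$. The relation $\partial_\theta\hat u_\theta=-\hat\mu\,\hat j_\theta$ gives

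$$
\partial_\theta u_\theta(x,t)=-\int_{[0,t)}j_\theta(x,t-\tau)\,\mu(d\tau).
$$

Differentiating (3) at fixed $t$, with $x=l_\theta(t)$, we find

$$
j_\theta(x,t)\,\frac{\partial l_\theta}{\partial\theta}
=-\int_{[0,t)}\Big[j_\theta(x,t-\tau)-\frac1k\,j_\theta(0,t-\tau)\Big]\mu(d\tau). \tag{18}
$$

For $\theta>0$, Lemma 2 applies with $\theta\kappa$ in place of $\kappa$. By the argument of Sec. III C, $l_\theta$ increases with time. The point $x$ therefore satisfies the hypothesis of Lemma 3 at every time up to $t$.

By part 1, the bracket in (18) is smaller than $c\,j_\theta(x,t-\tau)$. By part 2, this is at most $c\,j_\theta(x,t)$. Since $\mu$ is positive with mass $b$, we conclude that

$$
\partial l_\theta/\partial\theta>-cb .
$$

Integration from $\theta=0$ to $\theta=1$ gives $l>at^\nu-cb$. Theorem 2 is proved.

### E. Thin barrier

The conjecture of [2] was tested there on the condition $J=\lambda[C(0^-,t)-C(0^+,t)]$, with the same solvent on both sides. For $\alpha<1$ this differs from our barrier, because it contains no fractional derivative. Both cases, however, give

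$$
\psi(s)=\ln(1+\sigma s^\beta),\qquad \kappa(t)=\beta E_\beta(-t^\beta/\sigma),\qquad \sigma=\frac1{2\lambda}.
$$

Here $\beta=1-\nu$ for the condition of [2], and $\beta=\nu$ for ours. By (b), Lemma 2 applies, so $l/t^\nu$ increases strictly to $a$ in both cases.

Equation (12) gives $\kappa(t)\le tF'/F\le\kappa(0^+)=\beta$. Hence $F(wt)/F(t)\to w^\beta$ as $t\to0$. By (15), $l/t^\nu$ starts from the value $a_0<a$ determined by

$$
\int_0^1(1-w)^\beta\,d_w\Phi(a_0w^{-\nu})=\frac1k .
$$

The ratio $l/t^\nu$ depends on $t$ and $\lambda$ only through $\lambda t^\beta$. Therefore **$l(t)$ increases strictly with the permeability at every $t>0$**, and it lies between $a_0t^\nu$ and $at^\nu$. This disproves the conjecture in its exact form.

For normal diffusion $a_0=2\eta_0\sqrt D$, where $e^{-\eta_0^2}-\sqrt\pi\,\eta_0\,{\rm erfc}\,\eta_0=1/k$. For $k=12.5$ this gives $\eta_0\cong1.034$ and $a_0/a\cong0.835$. A thin barrier thus changes $l$ by less than 17%, however small its permeability.

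## IV. Final remarks and summary

Theorem 1 implies that the slope of $\ln l$ against $\ln t$, taken between any two times, exceeds $\alpha/2$. A layered membrane can only make the apparent exponent larger. The exponent $0.45$ measured in [2] for sugars in a gel therefore cannot be produced by such a membrane together with normal diffusion. This conclusion needs no long time approximation.

For normal diffusion, Theorem 2 brackets the diffusion constant at any single time:

$$
\frac{l^2}{4\eta^2t}<D<\frac{(l+cb)^2}{4\eta^2t}.
$$

The method of [1] uses the left side, so it underestimates $D$ whenever $b>0$. By (5), the long time slope of $l$ against $\sqrt t$ gives $D$, and the intercept gives $b$.

The correction need not be small. The boundary condition found in [5] is

$$
C(0^-,t)=1.23\,C(0^+,t)+44.12\,{\rm s}^{1/2}\,\partial_t^{1/2}C(0^+,t),
$$

with $D=0.95\cdot10^{-3}\ {\rm mm^2/s}$. It corresponds to $b\cong0.61$ mm. For $k=12.5$ we get $cb\cong0.38$ mm, while $a\sqrt t\cong2.6$ mm at $t=1200$ s.

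The assumption of local equilibrium inside the membrane cannot be dropped. For $\alpha=\epsilon=D=1$, an adsorbing plane with relaxation time $\tau_0$ has $W=1+bz/(1+\tau_0z^2)$, which tends to 1 both as $z\to0$ and as $z\to\infty$. Equation (9) then gives $l/\sqrt t\to a$ at both short and long times, so strict monotonicity fails.

We have not treated finite chambers, nonlinear transport, laterally inhomogeneous membranes, or a membrane with its own exponent $\alpha$. The lower bound in (6) is not claimed for $k<k_0$, nor when both $\epsilon\ne1$ and $Q>0$. Theorem 1 holds in those two cases.

In summary, among layered membranes the law $l=at^{\alpha/2}$ is exact only for those with no resistance and no capacity. Every other one gives a thinner layer, with $l/t^{\alpha/2}$ rising strictly to the same constant $a$. At long times the whole internal structure reduces to the shift $cb$. Under the assumptions of Theorem 2, the deviation never reaches this shift.
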